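\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\mbS}{\mathbb S}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
\newcommand{\De}{\Delta}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\per}{\operatorname{per}}

\begin{document}

\title[Non-degenerate systems on rational and ruled manifolds]{Rational and ruled symplectic four-manifolds admit integrable systems without degenerate singularities}
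\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed rational or ruled symplectic four-manifold $(M,\om)$ carries a completely integrable system $F\colon M\to\R^2$ all of whose singular points are non-degenerate. There is no condition on the symplectic form, and no symmetry is assumed. Hohloch and Palmer constructed systems with non-degenerate and parabolic singularities on those manifolds of this class which have a Hamiltonian $\mbS^1$-action, and Li, Min and Ning constructed almost toric fibrations on the rational ones with $c_1\cdot[\om]>0$. Our result removes both hypotheses, as well as the parabolic points.

The main step is a method for performing any number of blowups of prescribed sizes, up to the volume bound, within the class of non-degenerate integrable systems. The blowups take place along a braided torus of elliptic points, and their positions are given by a periodic solution of a queueing recursion.
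\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An integrable system decomposes a symplectic manifold into Lagrangian tori and a thin set of singular fibers. When the singular fibers are simple, much of the geometry of the manifold becomes visible in half the dimension. Toric, semitoric and almost toric geometry all rest on this principle. It is therefore important to know which symplectic manifolds can be described in such a way.

If nothing is required of the singularities, then all of them can, by a construction of Fomenko~\cite{Fom}. The resulting systems are extremely degenerate and say little about the manifold. The classical systems with simple singularities, in contrast, come with a symmetry or with a positivity property which many symplectic forms lack. In this paper we show that for rational and ruled four-manifolds neither is needed.

\subsection{Integrable systems and their singular points}
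All closed manifolds in this paper are connected.

\begin{definition}
An \emph{integrable system} on a symplectic four-manifold $(M,\om)$ is a smooth map $F\colon M\to\R^2$ whose components Poisson commute and whose differential has rank two almost everywhere. We call the system \emph{non-degenerate} if each of its singular points is non-degenerate in the usual sense~\cite{BF,HP}.
\end{definition}

The singular points of a non-degenerate system are thus of elliptic-regular, hyperbolic-regular, focus-focus, elliptic-elliptic, hyperbolic-elliptic or hyperbolic-hyperbolic type.

\subsection{Finding integrable systems on a given manifold}
A closed symplectic four-manifold is \emph{rational or ruled} if it arises by symplectic blowups from $\CP^2$ or from a symplectic $\mbS^2$-bundle over a surface. It is \emph{rational} if, in addition, it is simply connected.

A \emph{Hamiltonian $\mbS^1$-space} $(M,\om,J)$ is a closed symplectic four-manifold together with a function $J$ generating an effective circle action. Karshon~\cite{Kar} showed that $M$ is then rational or ruled. Hohloch \& Palmer~\cite[Theorem 1.7]{HP} proved that $J$ is always the first component of a \emph{hypersemitoric} system $(J,H)$, that is, of a system whose singular points are non-degenerate or parabolic. They also gave examples in which every choice of $H$ leads to a degenerate point~\cite[Corollary 4.5]{HP}.

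Many rational and ruled manifolds have no circle action. An example is $\CP^2$, with lines of area $4$, blown up fifteen times with size $1$; see Karshon \& Kessler~\cite{KK07}. This manifold has $c_1\cdot[\om]=-3$, so it has no almost toric fibration either. This leads to the following question.

\begin{question}\label{q}
Which rational or ruled symplectic four-manifolds carry an integrable system with simple singularities? If both integrals may be chosen freely, are degenerate points ever necessary?
\end{question}

\subsection{Main results}
We answer Question~\ref{q} completely.

\begin{theorem}\label{thm:main}
Every closed rational or ruled symplectic four-manifold $(M,\om)$ admits a non-degenerate integrable system $F\colon M\to\R^2$.

If $M$ is rational, then $F$ can be chosen so that all its singular points are of elliptic-regular, hyperbolic-regular or focus-focus type.
\end{theorem}

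The conclusion is also of interest when a circle action does exist.

\begin{corollary}\label{cor:S1}
If $(M,\om,J)$ is a Hamiltonian $\mbS^1$-space, then $(M,\om)$ admits an integrable system without degenerate singular points.
\end{corollary}

So the degenerate points in~\cite[Corollary 4.5]{HP} are forced by the prescribed integral $J$, and never by the symplectic manifold. Our systems are in general not extensions of a Hamiltonian circle action. We make no claim about manifolds which are neither rational nor ruled.

\subsection{Background and relation to other works}
The closed four-manifolds with an almost toric fibration were classified up to diffeomorphism by Leung \& Symington~\cite{LS}. Ruled manifolds over a surface of genus at least two do not occur in their list. For rational manifolds the condition $c_1\cdot[\om]>0$ is necessary, since $c_1$ is then dual to a symplectic torus, and Li \& Min \& Ning~\cite{LMN} proved that it is sufficient. In particular, the hyperbolic points in Theorem~\ref{thm:main} cannot be avoided in general. For a rational or ruled $(M,\om)$ the picture is now as follows:
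\begin{enumerate}
\item if $M$ is rational, it has an almost toric fibration exactly when $c_1\cdot[\om]>0$ (see~\cite{LMN});
\item it has a hypersemitoric system exactly when it has a Hamiltonian circle action (see~\cite{HP});
\item it always has a non-degenerate integrable system (Theorem~\ref{thm:main}).
\end{enumerate}

The cases not covered by (1) and (2) include blowups which use up nearly all of the volume. The existence of these symplectic manifolds is known from the theory of holomorphic curves, see Biran~\cite{Bir97} and Li \& Liu~\cite{LL}. Those arguments do not produce integrable systems, so we have to construct the manifolds anew.

Several of our tools are borrowed. The plan of creating additional elliptic points, at the price of hyperbolic ones, in order to blow up there is that of Hohloch \& Palmer~\cite{HP}, who use the flaps of Dullin \& Pelayo~\cite{DP}. Almost toric blowups and the gluing of Lagrangian fibrations go back to Zung~\cite{Zung} and Symington~\cite{Sym}. Distorted triangles which wrap around a torus appear in the explicit packings of Traynor~\cite{Tra}, Schlenk~\cite{Sch} and Latschev \& McDuff \& Schlenk~\cite{LMS}. Filling $\CP^2$ by a disk bundle over a curve is due to Biran~\cite{Bir01}, see also Opshtein~\cite{Ops}. The recursion in Section~\ref{sec:winding} is a continuous version of the Kiefer--Wolfowitz recursion for a queue with many servers~\cite{KW}. The principal new ingredient is Proposition~\ref{prop:winding}, which shows that this recursion arranges triangles of arbitrary sizes without wasting area. For equal sizes in $\CP^2$, the algebraic counterpart of the packing problem is Nagata's conjecture, a proof of which has recently been announced~\cite{OAI}. We do not use it.

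\subsection{Sketch of the proof of Theorem~\ref{thm:main}}
Consider $\T^2\times\mbS^2$, with factors of area $a$ and $h$. It fibers by Lagrangian tori over a cylinder of circumference $a$ and height $h$. An almost toric blowup of size $\lambda$ removes a triangle of base and height $\lambda$ from the boundary of this cylinder. The boundary may be exhausted long before the area is, and even a single triangle may be too wide.

We therefore change the system so that it acquires a torus of elliptic points which winds many times around the cylinder. This provides as much boundary as we like. The available height is now shared among the windings: the heights of all triangles lying over a given point of the circle $\R/a\Z$ must add up to less than $h$. On the other hand, a triangle may be distorted by sliding its horizontal slices, as long as the slices remain nested.

To exploit this freedom, regard the circle as time, the interval $[0,h]$ as a continuum of servers, and each slice as a job whose duration is its length. Treat the triangles one after another, giving the longest remaining job to the server which becomes free first. No server is ever idle, and a Lipschitz estimate shows that the slices are automatically nested. Schauder's theorem yields a periodic schedule. Hence triangles of sizes less than $h$ fit whenever their total area is less than $ah$.

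Ruled manifolds of higher genus are obtained from this by inserting handles. Rational manifolds are obtained by a symplectic sum with an almost toric manifold of very small volume. In all cases the result is identified by its cohomology class.

\subsection{Outline of paper}
Section~\ref{sec:prelim} collects the results that we quote. Section~\ref{sec:ex} contains the basic examples. In Section~\ref{sec:winding} we solve the scheduling problem. Section~\ref{sec:surgery} describes the operations on integrable systems, and Section~\ref{sec:proof} combines them to prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

Angles take values in $\R/\Z$. The \emph{size} of a blowup is the area of its exceptional class. We write $x_+=\max(x,0)$, and $|A|$ denotes the Lebesgue measure of $A\subset\R$.

\subsection{Rational and ruled manifolds}
On $X_k=\CP^2\#k\CPbar$, let $(d;\lambda_1,\dots,\lambda_k)$ denote the cohomology class with value $d$ on the line and $\lambda_i$ on the $i$th exceptional class. Its square is $d^2-\sum\lambda_i^2$. The standard first Chern class is $(3;1,\dots,1)$. The following facts are due to Lalonde \& McDuff~\cite{LM}, McDuff~\cite{McD}, Li \& Liu~\cite{LL} and Li \& Li~\cite{LiLi}; see also~\cite{KK17} and the survey~\cite{Li}.

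\begin{theorem}\label{thm:class}\hfill
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:unique} Two cohomologous symplectic forms on a rational or ruled four-manifold are related by a diffeomorphism.
\item\label{it:reduced} A rational symplectic manifold with $b_2=k+1\geq4$ can be identified with $X_k$ so that $c_1$ is standard and $[\om]=(d;\lambda_1,\dots,\lambda_k)$, where
\begin{equation}\label{eq:reduced}
\lambda_1\geq\dots\geq\lambda_k>0,\qquad d\geq\lambda_1+\lambda_2+\lambda_3,\qquad d^2>\textstyle\sum\lambda_i^2 .
\end{equation}
Conversely, for every $k\geq 0$, a class satisfying \eqref{eq:reduced} and $d>\lambda_1+\lambda_2$ (missing entries count as zero) contains a symplectic form with standard $c_1$.
\item\label{it:ruled} A non-minimal ruled manifold over a surface $\Sigma_g$ of genus $g\geq1$ can be identified with $(\Sigma_g\times\mbS^2)\#n\CPbar$ so that the areas $a$ of $\Sigma_g$, $h$ of $\mbS^2$, and $\lambda_i$ of the exceptional classes satisfy $0<\lambda_i<h$ and $\sum\lambda_i^2<2ah$.
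\end{enumerate}
\end{theorem}

A rational manifold with $b_2\leq10$ has $c_1\cdot[\om]>0$. This is clear for $\mbS^2\times\mbS^2$, and for $X_k$ with $k\leq9$ it follows from $\sum\lambda_i\leq3(\sum\lambda_i^2)^{1/2}<3d$.

\subsection{Recognizing non-degenerate points}\label{sec:criteria}
Non-degeneracy and the type of a singular point are local properties, and they do not change when $F$ is composed with a local diffeomorphism of $\R^2$. We use two standard criteria, both of which can be found in~\cite[Section 2]{HP}.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} On a product of two symplectic surfaces, a Morse function on each factor defines a non-degenerate system.
\item\label{N2} If $J$ generates a free circle action and $G$ is an invariant function which is Morse on every reduced space, then all singular points of $(J,G)$ are elliptic-regular or hyperbolic-regular.
\end{enumerate}

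\subsection{Charts and tubes}
Let $\sigma$ be the standard area form of $\C$. Our basic model is
\[
Z=\R\times(\R/\Z)\times\C,\qquad \om=\dd J\wedge\dd\theta+\sigma,\qquad p(J,\theta,w)=(J,I),\quad I=\pi|w|^2 .
\]
It fibers over the half-plane $\mathbb H=\R\times[0,\infty)$. We use the same notation when $J$ is taken modulo a number $a>0$.

\begin{definition}
Let $(M,\om,F)$ be an integrable system and let $D$ be open in $\mathbb H$ or in $(\R/a\Z)\times[0,\infty)$. A \emph{chart over $D$} is a symplectic embedding $\iota\colon p^{-1}(D)\to M$ such that $F\circ\iota=\Phi\circ p$ for an immersion $\Phi\colon D\to\R^2$.

Let $H$ be a positive lower semicontinuous function on $\R/a\Z$. A \emph{tube of period $a$ and profile $H$} is a chart over $D(H)=\{(J,I)\mid 0\leq I<H(J)\}$.
\end{definition}

We will use the following elementary fact without further comment. On a compact manifold, a bounded upper semicontinuous function $S$ is the limit of a strictly decreasing sequence of smooth functions. If $S<H$ with $H$ lower semicontinuous, then by compactness every sequence of continuous functions decreasing to $S$ is eventually smaller than $H$.

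\subsection{Almost toric fibrations}\label{sec:AT}
An \emph{almost toric fibration} is a Lagrangian fibration over a surface, with compact connected fibers, whose singular points are elliptic-regular, elliptic-elliptic or focus-focus~\cite{Sym,Eva}. These project to edges, corners and \emph{nodes}, respectively. Away from the nodes the base has an integral affine structure. If the base is a disk without corners, then identifying it with a disk in $\R^2$ yields a non-degenerate integrable system whose singular points are elliptic-regular or focus-focus. We need three results.

\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} Consider two almost toric fibrations without nodes whose bases are homotopy equivalent to graphs. Then every integral affine isomorphism of the bases lifts to a symplectomorphism of the total spaces~\cite{Dui,BM,Zung}.

\item\label{A2} A rational symplectic manifold with $c_1\cdot[\om]>0$ has an almost toric fibration~\cite{LMN}. Its base is a disk~\cite{LS}, and nodal trades remove the corners. For every almost toric fibration over a disk without corners, the preimage of the boundary is a symplectic torus which is Poincar\'e dual to $c_1$~\cite{Sym}.

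\item\label{A3} Remove from $\mathbb H$ the triangle with vertices $(0,0)$, $(\lambda,0)$, $(0,\lambda)$, and glue the two free sides by $(J,I)\mapsto(J+\lambda-I,I)$. The result $B^\lambda$ is the base of an almost toric fibration $Z^\lambda\to B^\lambda$ with one node, at $(0,\lambda)$. It agrees with $Z\to\mathbb H$ outside a compact set. Relative to this identification, $Z^\lambda$ is diffeomorphic to the blowup of $Z$ at a point of $\{I=0\}$. The preimage of $\partial B^\lambda$ is the proper transform of $\{I=0\}$, and the exceptional class has area $\lambda$. This is the \emph{almost toric blowup}, see~\cite[Section 5.4]{Sym}, \cite[Section 9.1]{Eva} and~\cite{CG}.
\end{enumerate}

\section{First examples}\label{sec:ex}

\begin{example}\label{ex:minimal}
Every symplectic $\mbS^2$-bundle over $\Sigma_g$, $g\geq1$, has a non-degenerate system. Indeed, both diffeomorphism types are realized by flat bundles with holonomy in the group of diagonal matrices in $\mathrm{SO}(3)$. For the non-trivial bundle, let the two generators of one handle act by half-turns about two different coordinate axes; their lifts to $\mathrm{SU}(2)$ anticommute, so $w_2\neq0$. A round area form on the fiber and an area form on the base define a symplectic form which is locally a product. The fiber area and the volume can be prescribed, and they determine the cohomology class. By Theorem~\ref{thm:class}\ref{it:unique} we obtain all symplectic forms in this way. The Morse function $x^2+2y^2+3z^2$ on $\mbS^2$ is invariant under the holonomy. Together with a Morse function on $\Sigma_g$ it gives a non-degenerate system, by~\ref{N1}.
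\end{example}

\begin{example}\label{ex:product}
Let $R(a,h)=(\R/a\Z)\times(\R/\Z)\times\mbS^2$ with the form $\dd J\wedge\dd\theta+\sigma$, where $\sigma$ now denotes a round form of area $h$. Let $\tau\colon\mbS^2\to[0,h]$ be the momentum map of a rotation. Then $(J,\tau)$ is an almost toric fibration over a cylinder, and
\[
F=(1+\tau)\,\mathrm e^{2\pi\mathrm iJ/a}\colon R(a,h)\to\C=\R^2
\]
is a non-degenerate system. The complement of the torus $\{\tau=h\}$ is a tube of period $a$ and constant profile $h$, with $I=\tau$. So is the complement of $\{\tau=0\}$, with $I=h-\tau$.
\end{example}

\section{Winding triangles around a circle}\label{sec:winding}

This section involves no symplectic geometry.

\begin{definition}
Let $m\colon[0,\lambda]\to[0,\infty)$ be continuous with $m(\lambda)=0$. For a continuous function $l$ on $[0,\lambda]$, put
\[
\De=\{(J,I)\in\mathbb H\mid 0\leq I\leq\lambda,\ l(I)\leq J\leq l(I)+m(I)\}.
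\]
We call $(l(\lambda),\lambda)$ the \emph{apex} of $\De$. If $m(I)=\lambda-I$, then $\De$ is a \emph{curved triangle of size $\lambda$}. If $l$ is non-decreasing and $l+m$ is non-increasing, then $\De$ is a \emph{hill with widths $m$}.
\end{definition}

The horizontal slices of a hill are nested. Hence each non-empty vertical slice is an interval $[0,f(J)]$. Extended by zero, $f$ is an upper semicontinuous function on $\R$, the \emph{height function} of the hill. Given $a>0$ we write $\per f(J)=\sum_{q\in\Z}f(J+qa)$.

\begin{proposition}\label{prop:winding}
Let $a,h>0$ and $n\geq 1$, $e\geq0$. Let $\lambda_1,\dots,\lambda_n$ and $\mu_1,\dots,\mu_e$ be positive numbers, and put $\mu=\max\mu_i$, with $\mu=0$ if $e=0$. Assume that
\begin{equation}\label{eq:hyp}
\lambda_i+\mu\leq h\ \text{ for all } i,\qquad \sum\mu_i<a,\qquad \sum\mu_i^2+\sum\lambda_i^2<2ah .
\end{equation}
Then there are hills $\De_0,\De_1,\dots,\De_n$ with widths
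\[
m_0(I)=\sum_{i}(\mu_i-I)_+\ \text{ on }[0,\mu],\qquad m_i(I)=\lambda_i-I\ \text{ on }[0,\lambda_i]\quad(i\geq1),
\]
whose height functions satisfy $\sum_{i=0}^n\per f_i\leq h$. Equality at $J$ is possible only if $J$ is congruent modulo $a$ to the first coordinate of the apex of some $\De_i$ with $\lambda_i=h$.
\end{proposition}

The hill $\De_0$ will only be needed for rational manifolds.

\subsection{Rearrangements}
For a continuous function $g$ on $[0,h]$, let $g^*$ be its non-decreasing rearrangement. It is continuous and has the same distribution as $g$. Moreover, $\|g_1^*-g_2^*\|_\infty\leq\|g_1-g_2\|_\infty$, and $\max(g,r)^*=\max(g^*,r)$ for every constant $r$.

\begin{lemma}\label{lem:rearr}
Suppose that $g$ is $1$-Lipschitz on a closed interval $E\subset[0,h]$ of length $b$, and that $E$ contains a global minimum point of $g$. Then $g^*$ is $1$-Lipschitz on $[0,b]$.
\end{lemma}

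\begin{proof}
Let $0\leq s<s'\leq b$ with $v=g^*(s)<v'=g^*(s')$. We claim that $g$ takes a value $\geq v'$ on $E$. This is clear if $E=[0,h]$. Otherwise, $g<v'$ on $E$ would give $|\{g<v'\}|>b$ by continuity, whereas $|\{g<v'\}|\leq s'\leq b$. By assumption $g$ also takes a value $\leq v$ on $E$. The Lipschitz condition now gives
\[
v'-v\leq|\{v<g<v'\}|=|\{v<g^*<v'\}|\leq s'-s.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:winding}}
Extend all $m_i$ by zero to $[0,h]$. Put $\lambda_0=\mu$, $b=h-\mu$ and $r=m_0(0)=\sum\mu_i$. Let $\mathcal K$ be the set of non-decreasing $1$-Lipschitz functions $x\colon[0,h]\to\R$ with $x(0)=0$. It is a compact convex subset of $C[0,h]$. One should think of $x(s)$ as the time at which server $s$ becomes free.

\medskip
\noindent\textbf{Step 1:} \emph{The recursion.}
For $x\in\mathcal K$ define
\[
x_0=x,\qquad y_i=(x_i+m_i)^*\quad(0\leq i\leq n),\qquad x_{i+1}=y_i\quad(0\leq i<n).
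\]
We claim that for $0\leq i\leq n$:
\begin{enumerate}[label=(\roman*)]
\item $x_i+m_i$ is non-increasing on $[0,\lambda_i]$;
\item $y_i$ is $1$-Lipschitz on $[0,b]$;
\item $\max(y_i,r)$ is $1$-Lipschitz on $[0,h]$.
\end{enumerate}
Write $g=x_i+m_i$. On $[\lambda_i,h]$ we have $g=x_i$, which is non-decreasing. So once (i) is known, $g$ has a global minimum at $\lambda_i$.

Let $i=0$. On $[0,\mu]$ the slopes of $m_0$ are at most $-1$, which gives (i). The function $g$ is $1$-Lipschitz on the interval $[\mu,h]$ of length $b$, so Lemma~\ref{lem:rearr} gives (ii). On $[0,\mu]$ we have $g\leq g(0)=r$. Hence $\max(g,r)$ is $1$-Lipschitz on $[0,h]$, and Lemma~\ref{lem:rearr} with $E=[0,h]$ gives (iii).

Let $i\geq1$ and assume (ii) and (iii) for $x_i=y_{i-1}$. Since $\lambda_i\leq b$, the difference quotients of $x_i$ on $[0,\lambda_i]$ lie in $[0,1]$, so those of $g$ lie in $[-1,0]$. This proves (i). Since $g=x_i$ on $[\lambda_i,h]$, it also shows that $g$ is $1$-Lipschitz on $[0,b]$ and that $\max(g,r)$ is $1$-Lipschitz on $[0,h]$. Lemma~\ref{lem:rearr} gives (ii) and (iii).

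\medskip
\noindent\textbf{Step 2:} \emph{A periodic solution.}
Put $x_{n+1}=\max(y_n,r)$. By (iii), the map $x\mapsto x_{n+1}-x_{n+1}(0)$ sends $\mathcal K$ to itself, and it is continuous. By Schauder's theorem it has a fixed point. For this choice of $x$,
\[
x_{n+1}=x_0+T,\qquad T=\max(y_n(0),r).
\]
We claim that $T<a$. If $T=r$, this is part of \eqref{eq:hyp}. Otherwise $x_{n+1}=y_n$. Rearrangement preserves integrals, so in this case
\[
hT=\sum_{i=0}^n\int_0^hm_i=\tfrac12\sum\mu_i^2+\tfrac12\sum_{i\geq1}\lambda_i^2<ah .
\]

\medskip
\noindent\textbf{Step 3:} \emph{The hills.}
Extend $m_i$ and $\lambda_i$ to all $i\in\Z$ with period $n+1$, and extend $x_i,y_i$ by $x_{i+n+1}=x_i+T$ and $y_{i+n+1}=y_i+T$. We distribute the spare time by setting
\[
\eps=\frac{a-T}{n+1}>0,\qquad X_i=x_i+i\eps,\qquad Y_i=y_i+i\eps .
\]
Then for all $i\in\Z$
\begin{equation}\label{eq:XY}
Y_i=(X_i+m_i)^*,\qquad X_{i+1}\geq Y_i+\eps,\qquad X_{i+n+1}=X_i+a .
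\end{equation}
Let $\De_i$ be the region with widths $m_i$ and left side $l=X_i|_{[0,\lambda_i]}$. By (i) it is a hill, and $\De_{i+n+1}=\De_i+(a,0)$. The function to be estimated is therefore $S=\sum_{i\in\Z}f_i$.

\medskip
\noindent\textbf{Step 4:} \emph{The estimate.}
Fix $J\in\R$. All sets below are subsets of $[0,h]$. We have
\begin{equation}\label{eq:fi}
f_i(J)\leq|\{X_i\leq J\leq X_i+m_i\}|=|\{X_i\leq J\}|-|\{Y_i<J\}| .
\end{equation}
By \eqref{eq:XY},
\[
d_i:=|\{Y_i<J\}|-|\{X_{i+1}\leq J\}|\ \geq\ |\{J-\eps<Y_i<J\}|\ \geq\ 0 .
\]
The two measures on the right of \eqref{eq:fi} equal $h$ for $i\ll0$ and vanish for $i\gg0$. Summing over $i$ gives
\[
S(J)\leq h-\sum_{i\in\Z}d_i\leq h .
\]

Suppose that $S(J)=h$. Then all $d_i$ vanish and \eqref{eq:fi} is an equality for all $i$. Each $Y_i$ is continuous, so it omits the interval $(J-\eps,J)$. Thus either $Y_i\leq J-\eps$ everywhere or $Y_i\geq J$ everywhere. Choose $i$ such that the first alternative holds for $i-1$ and the second for $i$. From $d_{i-1}=0$ we get $|\{X_i\leq J\}|=h$, and so $f_i(J)=h$. This means that $\lambda_i=h$ and that $(J,h)$ is the apex of $\De_i$. Note that $\lambda_0<h$ by \eqref{eq:hyp}.\qed

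\section{Operations on non-degenerate systems}\label{sec:surgery}

\subsection{Blowing up a curved triangle}

\begin{lemma}\label{lem:curved}
Let $(M,\om,F)$ have a chart over $D$, and let $\De\subset D$ be an embedded curved triangle of size $\lambda$. By a modification over an arbitrarily small neighborhood of $\De$ one obtains an integrable system $(M',\om',F')$ such that:
\begin{enumerate}
\item $M'$ is diffeomorphic to the blowup of $M$ at a point of the surface $\{I=0\}$, and this surface is replaced by its proper transform;
\item $[\om']$ agrees with $[\om]$ on $H_2(M)$ and has value $\lambda$ on the exceptional class;
\item in the modified region there is one focus-focus point, and all other singular points are elliptic-regular.
\end{enumerate}
The same operation turns an almost toric fibration into one with diffeomorphic base.
\end{lemma}

\begin{proof}
Lift $\De$ to $\mathbb H$ and translate it so that its left side satisfies $l(\lambda)=0$. On the surface $B^\lambda$ of~\ref{A3} define a continuous coordinate $x$ by $x=J$ to the left of the removed triangle and for $I\geq\lambda$, and by $x=J-(\lambda-I)$ to the right of it. Then $(x,I)$ are integral affine coordinates away from the ray $\{I=\lambda,\ x\geq0\}$. Similarly, $(x+(\lambda-I)_+,I)$ are integral affine coordinates away from the ray $\{I=\lambda,\ x\leq0\}$.

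The arc $\gamma=\{x=l(I),\ 0\leq I\leq\lambda\}$ joins $\partial B^\lambda$ to the node. Use the first coordinates to the left of $\gamma$ and the second ones to the right of it; they agree for $I\geq\lambda$. This gives an integral affine isomorphism $B^\lambda\setminus\gamma\cong\mathbb H\setminus\De$. By~\ref{A1} it lifts to the total spaces.

Choose a smooth compact half-disk $P\subset D$ which is a small neighborhood of $\De$. Then $P'=(P\setminus\De)\cup\gamma$ is a half-disk in $B^\lambda$ containing the node. Replace the part of $M$ over $P$ by the part of $Z^\lambda$ over $P'$. On the new part let $F'$ be the composition of the projection to $P'$, a diffeomorphism $P'\to P$ which is the given identification near the arc bounding $P'$, and $\Phi$. This proves (3).

Enlarging $P$ and $P'$ to large half-disks only adds collars to their preimages. Over a contractible region, two lifts of an affine isomorphism differ by a fiberwise translation, which is isotopic to the identity. So (1), and the area of the exceptional class, follow from~\ref{A3}. Finally, $p^{-1}(P)$ is a tubular neighborhood of a circle. Every class in $H_2(M)$ is represented in its complement, which proves (2).
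\end{proof}

\subsection{Braiding a tube}

\begin{lemma}\label{lem:braid}
Let $(M,\om,F)$ contain a tube of period $a$ with smooth profile $H$. Let $N\geq2$, and let $f$ be a smooth positive function on $\R/Na\Z$ such that
\begin{equation}\label{eq:sumf}
\sum_{q=0}^{N-1}f(J+qa)<H(J)\qquad\text{for all }J .
\end{equation}
Then $F$ can be changed on a compact subset of the tube into an integrable system $F'$ on $(M,\om)$ which contains a tube of period $Na$ and profile $f$. All singular points of $F'$ in the original tube are elliptic-regular or hyperbolic-regular.
\end{lemma}

\begin{proof}
\textbf{Step 1:} \emph{A rotating Morse function.}
Let $\mathbb D\subset\C$ be the closed unit disk, and let $\varrho_J$ be its rotation by the angle $2\pi J/(Na)$. Let $B$ be a closed disk of radius $\rho$ about $1/2$, so small that the $N$ disks $\varrho_{qa}(B)$ are disjoint and avoid $0$ and $\partial\mathbb D$. Choose a $\varrho_a$-invariant Morse function $G_0\colon\mathbb D\to[0,1]$ which is less than $1$ in the interior, equals $|z|^2$ near $\partial\mathbb D$, and equals $|z-1/2|^2$ near $B$. To find one, start with an invariant function with these values which equals $1/2+|z|^2$ near $0$. Then perturb it in the remaining region, where the action is free, by a function pulled back from the quotient.

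\medskip
\noindent\textbf{Step 2:} \emph{Adjusting the areas.}
Choose area forms $\sigma_J$ on $\mathbb D$, depending smoothly on $J\in\R/a\Z$, such that
\[
\int_{\mathbb D}\sigma_J=H(J),\qquad \sigma_J=\frac{H(J)}{\pi}\,\sigma\ \text{ near }\partial\mathbb D,\qquad \sigma_J=\frac{f(J+qa)}{\pi\rho^2}\,\sigma\ \text{ on }\varrho_{J+qa}(B).
\]
By \eqref{eq:sumf} this is possible locally in $J$. The conditions are convex, so a partition of unity gives a global family. Moser's argument with parameters and compact supports gives diffeomorphisms
\[
\chi_J\colon\{\pi|w|^2\leq H(J)\}\to\mathbb D,\qquad\chi_J^*\sigma_J=\sigma,
\]
which depend smoothly on $J\in\R/a\Z$ and are dilations near the boundary. On the tube, where $F=\Phi(J,I)$, define
\[
G(J,w)=H(J)\,G_0\big(\varrho_J^{-1}\chi_J(w)\big),\qquad F'=\Phi(J,G).
\]
The function $G$ has period $a$ in $J$, takes values in $[0,H(J))$, and equals $I$ outside a compact set. It is independent of $\theta$ and Morse in $w$ for each $J$. By~\ref{N2}, $F'$ is an integrable system with singular points as claimed.

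\medskip
\noindent\textbf{Step 3:} \emph{The new tube.}
For $J\in\R/Na\Z$ and $\pi|w|^2<f(J)$ put
\[
\psi_J(w)=\chi_J^{-1}\varrho_J\Big(\tfrac12+\rho\sqrt{\pi/f(J)}\;w\Big).
\]
Each $\psi_J$ preserves $\sigma$. Hence the pullback of $\sigma$ under $(J,w)\mapsto\psi_J(w)$ is $\sigma+\dd J\wedge\gamma_J$, where $\gamma_J$ is a closed $1$-form on the disk. Let $L(J,\cdot)$ be the primitive of $\gamma_J$ which vanishes at $0$. Then
\begin{equation}\label{eq:iota}
\iota(J,\theta,w)=\big(J\bmod a,\ \theta-L(J,w),\ \psi_J(w)\big)
\end{equation}
preserves $\dd J\wedge\dd\theta+\sigma$. It is injective because $\psi_J,\psi_{J+a},\dots,\psi_{J+(N-1)a}$ have disjoint images. Finally $G\circ\iota=\rho^2H(J)I/f(J)$, so $\iota$ is a chart for $F'$ over $D(f)$.
\end{proof}

The number of critical points of $G(J,\cdot)$ does not depend on $J$. This is why no parabolic points appear, in contrast to the flaps of~\cite{DP,HP}.

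\begin{proposition}\label{prop:blowups}
Let $(M,\om,F)$ be a non-degenerate system containing a tube of period $a$ and profile $H$. Let $\De_1,\dots,\De_n$ be hills with widths $\lambda_i-I$ such that $\sum\per f_i<H$. Then $M\#n\CPbar$ has a symplectic form, whose class agrees with $[\om]$ on $H_2(M)$ and has values $\lambda_1,\dots,\lambda_n$ on the exceptional classes, and which admits a non-degenerate system. The new singular points are elliptic-regular, hyperbolic-regular or focus-focus.
\end{proposition}

\begin{proof}
After shrinking the tube we may assume that $H$ is smooth. Translate the hills by multiples of $a$, and choose $N\geq2$, so that their bases embed disjointly in $\R/Na\Z$. Regard $\sum f_i$ as an upper semicontinuous function on this circle. Approximating it from above, we find a smooth function $f>\sum f_i$ which satisfies \eqref{eq:sumf}. The $\De_i$ are then disjoint curved triangles in $D(f)$. Apply Lemma~\ref{lem:braid}, and then apply Lemma~\ref{lem:curved} to each $\De_i$.
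\end{proof}

\subsection{Attaching a rational cap}

\begin{lemma}\label{lem:cap}
Let $(Y,\om_Y)$ be closed, with an almost toric fibration over a disk without corners, and assume that $e:=c_1(Y)^2\geq0$. Let $t>0$ and $\mu_1,\dots,\mu_e\in(0,t)$, and put
\[
a=c_1(Y)\cdot[\om_Y]+\sum\mu_i .
\]
Let $\De_0$ be a hill with widths $\sum(\mu_i-I)_+$, and let $H$ be a positive continuous function on $\R/a\Z$ with $H<t-\per f_0$. Then $Y\#e\CPbar$ has a symplectic form with an almost toric fibration over a disk without corners such that:
\begin{enumerate}
\item its class equals $[\om_Y]+t\,c_1(Y)$ on $H_2(Y)$, and has values $t-\mu_i$ on the new exceptional classes;
\item the associated integrable system contains a tube of period $a$ and profile $H$.
\end{enumerate}
If $e=0$, the base is the base of $Y$ with the cylinder $(\R/a\Z)\times[0,t]$ attached along $\{\tau=t\}$.
\end{lemma}

\begin{proof}
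Let $C\subset Y$ be the boundary torus. By~\ref{A2} it has self-intersection $e$ and area $A=c_1(Y)\cdot[\om_Y]>0$.

Consider $R(a,t)$ from Example~\ref{ex:product}, with the coordinate $I=t-\tau$. The base of $\De_0$ has length $\sum\mu_i<a$, so $\De_0$ embeds in the cylinder, and it is disjoint from the closed set $\{\tau\leq H(J)\}$. Let $l$ be its left side. For small $\eta>0$, the curved triangles of sizes $\mu_i$ with left sides
\[
l(I)+\sum_{j<i}(\mu_j-I)_++i\eta
\]
are embedded, pairwise disjoint, and disjoint from $\{\tau\leq H(J)\}$. Blow them up by Lemma~\ref{lem:curved}. Call the result $R'$, and let $C'\subset R'$ be the proper transform of $\{I=0\}$. The tube over $\{\tau<H(J)\}$ is untouched.

In the base of $R'$, the circle at small distance $I$ from the image of $C'$ has length $a-\sum(\mu_i-I)=A+eI$. In the base of $Y$, the circle at small distance $I$ from the boundary has length $A-eI$, by the Duistermaat--Heckman theorem. So the two open collars are the two halves of the integral affine annulus
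\[
\big(\R\times(-\eps,\eps)\big)\big/\big((J,I)\sim(J+A+eI,I)\big).
\]
Remove $C$ and $C'$, and use~\ref{A1} to join the remaining pieces by a regular Lagrangian fibration over this annulus. We obtain an almost toric fibration over a disk which satisfies (2). Its total space is a symplectic sum~\cite{Gom} of $Y$ and $R'$ along $C$ and $C'$.

It remains to identify the sum. As a smooth pair, $(R',C')$ is the blowup of $\T^2\times\mbS^2$ at $e$ points of a section, together with the proper transform of that section. The proper transforms of the spheres through these points are exceptional spheres disjoint from $C'$, and their classes have areas $t-\mu_i$. Blowing them down gives an $\mbS^2$-bundle in which $C'$ is a section of self-intersection $-e$. The complement of a tubular neighborhood of this section is a disk bundle of Euler number $e$. The sum is formed by an isomorphism of circle bundles, which extends over the disks. Hence it is diffeomorphic to $Y\#e\CPbar$. A surface in $Y$ meeting $C$ transversely is closed up in the sum by one punctured sphere fiber for each intersection point, counted with sign. Each such fiber has area $t$, and $C$ is dual to $c_1(Y)$. This proves (1).
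\end{proof}

\section{All rational and ruled manifolds carry non-degenerate systems}\label{sec:proof}

By Theorem~\ref{thm:class}\ref{it:unique}, it suffices to construct, in the given cohomology class, \emph{some} symplectic form which has a non-degenerate system.

\subsection{Ruled manifolds of positive genus}

\begin{proposition}\label{prop:irrational}
Theorem~\ref{thm:main} holds if $M$ is ruled over a surface of genus $g\geq1$.
\end{proposition}

\begin{proof}
Minimal manifolds were treated in Example~\ref{ex:minimal}. Otherwise let $a,h,\lambda_i$ be as in Theorem~\ref{thm:class}\ref{it:ruled}. Proposition~\ref{prop:winding} with $e=0$ gives hills $\De_1,\dots,\De_n$ with $\sum\per f_i<H$ for some constant $H<h$. For $g=1$, apply Proposition~\ref{prop:blowups} to $R(a,h)$.

For $g\geq2$ we interrupt the proof of Proposition~\ref{prop:blowups} after the application of Lemma~\ref{lem:braid}. At that stage we have a system $F'=(1+G(J,z))\mathrm e^{2\pi\mathrm iJ/a}$ on $R(a,h)$, where each $G(J,\cdot)$ is a Morse function on $\mbS^2$. We also have the tube \eqref{eq:iota}, and the hills $\De_i$ lie in $D(f)$. We will insert handles away from these hills.

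\medskip
\noindent\textbf{Step 1:} \emph{Pausing the braid.}
Let $c_i$ be the first coordinate of the apex of $\De_i$, and choose $J_0$ which is not congruent modulo $a$ to any $c_i$. Choose a smooth map $\R\to\R$ which commutes with translation by $a$, is constant near $J_0$, and is uniformly close to the identity. Precompose $G$, $\psi$ and $f$ with this map in the variable $J$, and redefine $L$ and $\iota$ accordingly. The hills still lie in $D(f)$. Near $J_0+a\Z$ all data are now locally independent of $J$, and $L=0$. Write $G_*=G(J_0,\cdot)$, and let $B_q\subset\mbS^2$ be the image of $\psi_{J_0+qa}$, for $0\leq q<N$. On $B_q$ the function $G_*$ is a constant multiple of $I$.

\medskip
\noindent\textbf{Step 2:} \emph{A hypersurface which avoids the hills.}
Choose a compactly supported horizontal vector field on $D(f)$ which equals $-(J-c_i)\partial_J$ near each $\De_i$. Every horizontal slice of $\De_i$ contains $c_i$, so the flow $\varphi_s$ contracts $\De_i$ to a vertical segment over $c_i$ as $s\to\infty$. For large $s$, the preimages under $\varphi_s$ of the segments $\{J=J_0+qa\}$ therefore avoid all hills. They are pairwise disjoint graphs $J=J_0+qa+\kappa_q(I)$, and $\kappa_q$ vanishes near $I=f(J_0+qa)$.

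Let $K\colon\mbS^2\to\R$ be $\kappa_q(I)$ on $B_q$ and zero elsewhere. Then $K$ is smooth and Poisson commutes with $G_*$. For small $\eps>0$ define an embedding $j\colon[-\eps,\eps]\times(\R/\Z)\times\mbS^2\to R(a,h)$ by
\[
j(u,\theta,z)=\begin{cases}\iota\big(J_0+qa+u+K(z),\theta,w\big)&\text{if }z=\psi_{J_0+qa}(w)\in B_q,\\ (J_0+u,\theta,z)&\text{otherwise.}\end{cases}
\]
By Step 1 the two formulas agree near $\partial B_q$. The image of $j$ avoids the preimages of the hills, and
\[
j^*\om=\sigma+\dd u\wedge\dd\theta+\dd K\wedge\dd\theta .
\]
Moreover, $F'\circ j$ depends only on $(u,z)$. Locally it is the composition of $(u,G_*)$ with a local diffeomorphism of $\R^2$.

\medskip
\noindent\textbf{Step 3:} \emph{Inserting the handles.}
Let $\Sigma$ be the surface obtained from the cylinder $[-\eps,\eps]\times(\R/\Z)$ by adding $g-1$ handles. Choose on $\Sigma$ a Morse function $u$ with values in $[-\eps,\eps]$, a closed $1$-form $\beta$, and an area form $\alpha$ of total area $2\eps$, which agree near $\partial\Sigma$ with $u$, $\dd\theta$ and $\dd u\wedge\dd\theta$. Replace the image of $j$ by
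\[
\big(\Sigma\times\mbS^2,\ \sigma+\alpha+\dd K\wedge\beta\big),
\]
and extend $F'$ by the same formula in $(u,z)$. Locally on $\Sigma$ write $\beta=\dd\phi$. Apply to the sphere over $x\in\Sigma$ the Hamiltonian flow of $K$ for time $\phi(x)$, with the appropriate sign. This preserves $u$ and $G_*$, and transforms our form into $\sigma+\alpha$. So the form is symplectic, and the extended map is a non-degenerate system by~\ref{N1}.

Letting $s$ decrease to $0$ shows that $j$ is isotopic to the standard inclusion, if $\eps$ is small. Hence the new manifold is diffeomorphic to $\Sigma_g\times\mbS^2$. The sphere has area $h$ and the volume is unchanged, so $\Sigma_g$ has area $a$. The charts near the hills are unaffected, and applying Lemma~\ref{lem:curved} to each $\De_i$ completes the construction.
\end{proof}

\subsection{The rational case on an example}
Take the class $(4;1,\dots,1)$ on $X_{15}$ from the introduction. Let $Y$ be $\CP^2$ with lines of area $1/4$, so that $e=9$. Put $t=5/4$ and $\mu_1=\dots=\mu_9=1/4$, which gives $a=3$. Since $9/16+6<2at=15/2$, Proposition~\ref{prop:winding} arranges the hill $\De_0$ and six triangles of size $1$ around $\R/3\Z$ with total height less than $t$. Lemma~\ref{lem:cap} uses $\De_0$ to produce $X_9$ with the class $(4;1,\dots,1)$, together with a tube that accommodates the six triangles. Proposition~\ref{prop:blowups} then performs the remaining six blowups.

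\subsection{Proof of Theorem~\ref{thm:main}}
By Proposition~\ref{prop:irrational} we may assume that $M$ is rational. If $b_2(M)\leq10$, then $c_1\cdot[\om]>0$ and~\ref{A2} applies. So let $M=X_k$ with $k\geq10$, and let $[\om]=(d;\lambda_1,\dots,\lambda_k)$ satisfy \eqref{eq:reduced}.

We first write $M=Y_0\#n\CPbar$, with class $w_0$ on $H_2(Y_0)$ and blowup sizes $\nu_1\geq\dots\geq\nu_n$, and we define a number $h$. There are three possibilities.
\begin{enumerate}[label=(\roman*)]
\item If $\lambda_1\leq d/3$, let $h=d/3$, $Y_0=\CP^2$, $w_0=(d)$ and $\nu_i=\lambda_i$.
\item If $\lambda_1>d/3$ and $\lambda_2\leq(d-\lambda_1)/2$, let $h=(d-\lambda_1)/2$, $Y_0=X_1$, $w_0=(d;\lambda_1)$ and $\nu_i=\lambda_{i+1}$. Here $\lambda_1>h$.
\item If $\lambda_1>d/3$ and $\lambda_2>(d-\lambda_1)/2$, let $h=(d-\lambda_1)/2$ and $Y_0=\mbS^2\times\mbS^2$. Under the standard identification $X_2=Y_0\#\CPbar$, the factors have areas $2h=d-\lambda_1\leq d-\lambda_2$. The sizes are $\nu_1=d-\lambda_1-\lambda_2<h$ and $\nu_i=\lambda_{i+1}$ for $i\geq2$, and $\nu_1\geq\nu_2$ by \eqref{eq:reduced}.
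\end{enumerate}
In each case all $\nu_i$ are at most $h$, and $(w_0-h\,c_1(Y_0))^2=0$. Put $r=c_1(Y_0)^2\in\{8,9\}$. Then $n>r$.

Let $X=Y_0\#r\CPbar$ be the result of the first $r$ blowups, let $w$ be the restriction of $[\om]$ to $H_2(X)$, and let $c=c_1(X)$. Then $c^2=0$. With $a:=c\cdot w$ we have, for every $t$,
\begin{equation}\label{eq:vol}
\sum_{i>r}\nu_i^2=w^2-[\om]^2=2at+(w-tc)^2-[\om]^2 .
\end{equation}
Below, $t=h-\delta$ with $\delta>0$ small.

\medskip
\noindent\textbf{Case 1: $\nu_{r+1}<h$.}
Let $j\leq r$ be the number of indices with $\nu_i=h$, and take $\delta$ so small that $t>\nu_{j+1}$.

\smallskip
\noindent\textbf{Stage 1:} \emph{The cap.}
Let $Y=Y_0\#j\CPbar$. Let $w_Y$ be the class which equals $w_0-t\,c_1(Y_0)$ on $H_2(Y_0)$ and has value $\delta$ on the $j$ exceptional classes. It contains a symplectic form $\om_Y$ with standard $c_1$. In (iii) we have $j=0$, and $\om_Y$ is a product form. In (i) we have $j\leq8$, since $[\om]^2>0$, and $w_Y=(3\delta;\delta,\dots,\delta)$. In (ii) we have $j\leq8$ and
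\[
w_Y=(\ell+2\delta;\ell,\delta,\dots,\delta),\qquad\ell=\lambda_1-t>\delta,\qquad w_Y^2=4\ell\delta+(4-j)\delta^2>0 .
\]
So Theorem~\ref{thm:class}\ref{it:reduced} applies in (i) and (ii). Since $b_2(Y)\leq10$, we have $c_1(Y)\cdot w_Y>0$, and~\ref{A2} gives an almost toric fibration of $Y$ over a disk without corners. As $\delta\to0$ we have $w_Y^2\to0$. Fix $\delta$ so that $w_Y^2<[\om]^2$.

\smallskip
\noindent\textbf{Stage 2:} \emph{The schedule.}
Put $e=r-j=c_1(Y)^2$ and $\mu_i=t-\nu_{j+i}\in(0,t)$ for $1\leq i\leq e$. The class $w-tc$ equals $w_Y$ on $H_2(Y)$ and has values $-\mu_i$ on the other $e$ exceptional classes. Hence
\[
a=c\cdot(w-tc)=c_1(Y)\cdot w_Y+\sum\mu_i,\qquad(w-tc)^2=w_Y^2-\sum\mu_i^2 .
\]
In particular $\sum\mu_i<a$, and \eqref{eq:vol} gives
\[
\sum\mu_i^2+\sum_{i>r}\nu_i^2=2at+w_Y^2-[\om]^2<2at .
\]
For $i>r$ we have $\nu_i<t$. If $e>0$ we also have $\nu_i+\max_{i'}\mu_{i'}=\nu_i+t-\nu_r\leq t$. So Proposition~\ref{prop:winding} applies with height $t$ and triangles of sizes $\nu_{r+1},\dots,\nu_n$, and equality cannot occur. We obtain hills $\De_0$ and $\De_{r+1},\dots,\De_n$, and a continuous function $H$, such that
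\[
\sum_{i>r}\per f_i<H<t-\per f_0 .
\]

\smallskip
\noindent\textbf{Stage 3:} \emph{The system.}
Lemma~\ref{lem:cap} gives a symplectic form on $X$ in the class $w$, and a non-degenerate system containing a tube of period $a$ and profile $H$. Proposition~\ref{prop:blowups} then gives a symplectic form on $M$ in the class $[\om]$ with a non-degenerate system.

\medskip
\noindent\textbf{Case 2: $\nu_{r+1}=h$.}
This happens only in (ii), with $r=8$ and $\nu_1=\dots=\nu_9=h$. Some triangles are now taller than $t$, so we let the tube reach a little way into the cap.

\smallskip
\noindent\textbf{Stage 1:} \emph{The schedule.}
Here $(w-hc)^2=0$, so \eqref{eq:vol} gives $\sum_{i>8}\nu_i^2<2ah$. Apply Proposition~\ref{prop:winding} with height $h$, with $e=0$, and with sizes $\nu_9,\dots,\nu_n$. The function $S=\sum_{i>8}\per f_i$ satisfies $S\leq h$, and $S<h$ outside a finite set $\Pi\subset\R/a\Z$. Translating all hills by the same amount, we may assume that $\Pi\cap(-\Pi)=\varnothing$. Choose an open neighborhood $U$ of $\Pi$ with $\overline U\cap(-\overline U)=\varnothing$. In particular, $0$ and $a/2$ do not lie in $\overline U$. Since $S$ is upper semicontinuous, for all small $\delta$ we have
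\[
S<H,\qquad\text{where }\ H=t+\tfrac32\delta=h+\tfrac12\delta\ \text{ on }U\quad\text{and}\quad H=t\ \text{ elsewhere}.
\]
The function $H$ is lower semicontinuous.

\smallskip
\noindent\textbf{Stage 2:} \emph{The cap.}
Start with the toric structure on $X_1$ whose polygon is a trapezoid of height $2\delta$ with parallel sides $\ell$ and $\ell+2\delta$, where $\ell=\lambda_1-t\geq\lambda_1-h>0$. Perform nodal trades at the four corners, and eight almost toric blowups of size $\delta$ on a long side, close to one end. We choose the pattern of these operations once, and scale it by $\delta$. This gives an almost toric manifold $Y$ with class $(\ell+2\delta;\ell,\delta,\dots,\delta)$, with $c_1(Y)^2=0$, and with boundary length $a$. Its base consists of two end pieces of size $O(\delta)$, which contain all nodes, joined by a rectangle of height $2\delta$.

Apply Lemma~\ref{lem:cap} with $e=0$. The result is $X$ with the class $w$, and its base is the base of $Y$ with the cylinder $(\R/a\Z)\times[0,t]$ attached. We choose the attaching map so that $J=0$ lies in one end piece and so that its linear part does not depend on $\delta$. The other end piece then lies within $O(\delta)$ of $J=a/2$. Two points $J,J'$ which face each other across the rectangle satisfy $J+J'=O(\delta)$ modulo $a$.

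The lines $\{J=\mathrm{const}\}$ of the cylinder continue into the rectangle. They form two families of parallel lines, one for each long side, with directions independent of $\delta$. Prolong the lines with $J\in U$ up to $\tau=t+\frac32\delta$. For small $\delta$ the added segments stay in the rectangle, because $\overline U$ avoids $0$ and $a/2$. Segments which start from opposite sides do not meet, because $\overline U\cap(-\overline U)=\varnothing$. Thus $D(H)$ embeds in the base by an integral affine map which avoids the nodes. By~\ref{A1}, $X$ contains a tube of period $a$ and profile $H$.

\smallskip
\noindent\textbf{Stage 3:} \emph{The system.}
Since $S<H$, Proposition~\ref{prop:blowups} gives a symplectic form on $M$ in the class $[\om]$ with a non-degenerate system.

\medskip
In both cases we started from an almost toric fibration over a disk without corners and applied Proposition~\ref{prop:blowups}. Hence all singular points are elliptic-regular, hyperbolic-regular or focus-focus. This completes the proof of Theorem~\ref{thm:main}. Corollary~\ref{cor:S1} follows, since Hamiltonian $\mbS^1$-spaces are rational or ruled~\cite{Kar}.\qed

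\end{document}
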